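# A one-step Lyapunov proof of exponential convergence for a weakly coupled chemotaxis system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zinsl and Matthes proved that a confined Keller–Segel system on $\mathbb R^3$, with quadratic diffusion and small coupling $\varepsilon$, converges to equilibrium at the uncoupled rate up to $O(\varepsilon)$. We give a short proof. A single functional with a state-dependent weight contracts at every step of the minimizing movement scheme, for every step size and at any distance from equilibrium. The proof also removes the hypothesis $v_0\in L^{6/5}$ and improves the dependence on the initial energy.

## 1. Introduction

### Setting

We consider nonnegative solutions on $\mathbb R^3$ of
$$
\partial_tu=\operatorname{div}\big(u\nabla[u+W+\varepsilon\phi(v)]\big),\qquad
\partial_tv=\Delta v-\kappa v-\varepsilon u\phi'(v). \tag{1}
$$
We assume that:

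- $\kappa>0$;
- $W\in C^2(\mathbb R^3)$ has bounded Hessian, and $\nabla^2W\ge\lambda_0>0$;
- $\phi\in C^2([0,\infty))$ is nonincreasing, and $\phi'$ and $\phi''$ are bounded.

Let $\mathcal P_2$ be the set of probability measures with finite second moment, and let $d_W$ be the quadratic Wasserstein distance. Write $\|\cdot\|_p$ for the $L^p(\mathbb R^3)$ norm. On
$$X=\{(u,v):u\in\mathcal P_2\cap L^2,\ v\in H^1,\ v\ge0\}$$
define the energy
$$
\mathcal H(u,v)=\int\Big(\tfrac12u^2+uW+\tfrac12|\nabla v|^2+\tfrac\kappa2v^2+\varepsilon u\phi(v)\Big).
$$
The minimizing movement scheme with step $\tau>0$ starts at $(u^0_\tau,v^0_\tau)=(u_0,v_0)\in X$ and chooses
$$
(u^n_\tau,v^n_\tau)\in\operatorname*{argmin}_{(u,v)\in X}\left\{\frac{d_W(u,u_\tau^{n-1})^2+\|v-v_\tau^{n-1}\|_2^2}{2\tau}+\mathcal H(u,v)\right\}. \tag{2}
$$
A curve $(u(t),v(t))$ is a *limit of the scheme* if, along some sequence $\tau\to0$ and for every $t\ge0$, we have $u_\tau^{\lceil t/\tau\rceil}\to u(t)$ narrowly and $v_\tau^{\lceil t/\tau\rceil}\to v(t)$ weakly in $L^2$.

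A *stationary solution* is a pair in $X$ that solves the time-independent system (1) in distributions, with $u\nabla u$ read as $\nabla(u^2/2)$. Given such a pair $(u_\infty,v_\infty)$, put
$$
N(u,v)=d_W(u,u_\infty)+\|u-u_\infty\|_2+\|v-v_\infty\|_{H^1},\qquad E_0=\mathcal H(u_0,v_0)-\mathcal H(u_\infty,v_\infty).
$$

### Previous results

Zinsl and Matthes [10] assume in addition that $\phi$ is convex and $\phi'<0$. They show that the scheme has limits and that these solve (1). Their main result [10, Theorem 1.2] states that, for small $\varepsilon$ and $v_0\in L^{6/5}$, these limits converge to the unique stationary solution, with
$$
N(u(t),v(t))\le C\,(1+\|v_0\|_{6/5})\,(1+E_0)\,e^{-(\min(\kappa,\lambda_0)-L\varepsilon)t}. \tag{3}
$$

Their proof uses Hölder estimates for the Yukawa potential to control the equilibrium. It obtains dissipation inequalities by flow interchange along a viscous regularization. The decay argument then has three stages:

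1. A discrete Duhamel formula and bounds on iterated Yukawa kernels control $\|\nabla v\|_{6/5}$ after a first waiting time.
2. That control bounds an auxiliary entropy by a universal constant after a second waiting time.
3. A separate estimate gives exponential decay from then on.

Related strategies have been applied to a one-dimensional version [8], to a Poisson–Nernst–Planck system [9], and to cross-diffusion systems [2]. I know of no other proof of (3).

### What is new

**Theorem.** *There are $\bar\varepsilon,L,C>0$, depending only on $\kappa,W,\phi$, such that for $0<\varepsilon<\bar\varepsilon$ the number $\Lambda=\min(\kappa,\lambda_0)-L\varepsilon$ is positive and the following hold.*

*(i) There is exactly one stationary solution $(u_\infty,v_\infty)\in X$. It minimizes $\mathcal H$.*

*(ii) For every $(u_0,v_0)\in X$, every limit of the scheme satisfies*
$$
N(u(t),v(t))\le C\big(E_0^{1/2}+E_0^{3/4}\big)e^{-\Lambda t}\qquad\text{for all }t\ge0 .
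$$
*For every $\tau>0$, the iterates $(u_\tau^n,v_\tau^n)$ satisfy the same bound with $(1+2\Lambda\tau)^{-n/2}$ in place of $e^{-\Lambda t}$.*

Since $E_0^{1/2}+E_0^{3/4}\le2(1+E_0)$, this contains the full statement of [10, Theorem 1.2]. It needs neither $v_0\in L^{6/5}$ nor convexity of $\phi$, and its prefactor vanishes at equilibrium. The existence of limits is a separate theorem in [10], which we neither use nor reprove.

The main contribution is the proof. We keep from [10] the two relative energies $a(u)$ and $b(v)$ defined in Section 3, and the form of their dissipation inequalities. We also keep the use of Sobolev's inequality to exploit the nonlinear diffusion. The new step is to replace the sum $a+b$ by the number $B$ that solves
$$B=a+(1+B^{1/3})\,b .$$
The weight on $b$ is large enough for the dissipation of $v$ to absorb the chemotactic drift. It is also small enough for the nonlinear diffusion of $u$ to absorb the weighted production of $v$. One inequality, Proposition 4, thus replaces all three stages. Direct arguments replace the Hölder estimates and the flow interchange.

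State-dependent weights and implicitly defined Lyapunov functions are familiar in control theory; see [4] and [6], respectively.

### Standard tools

No result of [10] is used. Besides Sobolev's inequalities, we use three textbook facts.

**(F1)** The operator $A=\kappa-\Delta$ is an isomorphism $H^2\to L^2$. Its inverse is convolution with $G(x)=e^{-\sqrt\kappa|x|}/(4\pi|x|)$, a positive function in $W^{1,1}(\mathbb R^3)$.

**(F2)** Let $u,\rho\in\mathcal P_2\cap L^2$, and let $T$ be the optimal transport map from $u$ to $\rho$. If $\nabla(u^2/2)=u\eta$ in distributions, with $\eta\in L^2(u\,dx)$, then
$$\tfrac12\int\rho^2\ge\tfrac12\int u^2+\int u\,\eta\cdot(T-x).$$
This is the tangent-line form of McCann's displacement convexity [7]; see [1, Theorem 10.4.6 and §10.1.1].

**(F3)** If $p\in L^1_{\rm loc}$ and $\Delta p=\operatorname{div}F$ with $F\in L^q_{\rm loc}$, $1<q<\infty$, then $p\in W^{1,q}_{\rm loc}$. This is the Calderón–Zygmund estimate [3, Theorem 9.9] combined with Weyl's lemma. We need it only for the uniqueness in (i).

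Throughout, $C$ denotes constants depending only on $\kappa,W,\phi$, and $\varepsilon$ is small in terms of these data. Adding a constant to $\phi$, we assume $\phi(0)=0$.

## 2. The equilibrium

**Lemma 1.** *There are $(u_\infty,v_\infty)\in X$ with $v_\infty\in H^2$, and $c\in\mathbb R$, such that $V=W+\varepsilon\phi(v_\infty)-c$ is of class $C^2$ and*
$$
u_\infty=(-V)_+,\qquad Av_\infty=-\varepsilon u_\infty\phi'(v_\infty),
$$
$$
u_\infty+|\nabla v_\infty|\le C,\qquad \lambda\le\nabla^2V\le C,\quad\text{where }\lambda=\lambda_0-C\varepsilon\ge\lambda_0/2 .
$$

*Proof.* Let $Y$ be the complete space of continuous functions $z:\mathbb R^3\to[0,1]$ with the uniform distance. For $z\in Y$ set
$$U[z]=(c[z]-W-\varepsilon\phi(z))_+,\qquad f[z]=-\varepsilon U[z]\phi'(z),$$
where $c[z]$ is the unique constant for which $\int U[z]=1$. We have
$$|c[z]-c[z']|\le\varepsilon\|\phi'\|_\infty\|z-z'\|_\infty,$$
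since otherwise one of $U[z]$, $U[z']$ would have strictly larger mass than the other. Therefore
$$\|U[z]-U[z']\|_\infty\le C\varepsilon\|z-z'\|_\infty,\qquad U[z]\le(c[0]+C\varepsilon-W)_+ .$$
As $c[0]$ does not depend on $\varepsilon$, the functions $U[z]$ are uniformly bounded and supported in a fixed ball. It follows that
$$0\le f[z]\le C\varepsilon,\qquad \|f[z]-f[z']\|_\infty\le C\varepsilon\|z-z'\|_\infty .$$
So $z\mapsto G*f[z]$ is a contraction of $Y$. Let $v_\infty$ be its fixed point, and put $u_\infty=U[v_\infty]$, $c=c[v_\infty]$ and $f=f[v_\infty]$.

Since $f\in L^2$, we have $v_\infty\in H^2$. Also $|\nabla v_\infty|=|\nabla G*f|\le C\varepsilon$. By their defining formulas, $u_\infty$ and $f$ are then Lipschitz with constant $C$. Hence $\partial_i\partial_jv_\infty=\partial_iG*\partial_jf$ is continuous and bounded by $C$. The bounds on $\nabla^2V$ follow from the chain rule. ∎

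Since $\nabla(u_\infty^2/2)+u_\infty\nabla V=0$, this pair is a stationary solution. We fix it from now on.

## 3. Relative energies and their dissipations

For $(u,v)\in X$ write
$$
w=v-v_\infty,\qquad h=\phi(v)-\phi(v_\infty),\qquad g=u\phi'(v)-u_\infty\phi'(v_\infty),\qquad m=\|u-u_\infty\|_2^2 .
$$
Because $\phi'$, $\phi''$, $u_\infty$ and $\nabla v_\infty$ are bounded,
$$
|h|\le C|w|,\qquad|\nabla h|\le C(|\nabla w|+|w|),\qquad|g|\le C(|u-u_\infty|+|w|). \tag{4}
$$
Define the relative energies
$$
a(u)=\int\Big(\tfrac12(u^2-u_\infty^2)+V(u-u_\infty)\Big),\qquad b(v)=\tfrac12\int\big(|\nabla w|^2+\kappa w^2\big).
$$
Since $u_\infty+V=V_+$ and $u_\infty V_+=0$,
$$
a=\tfrac12m+\int uV_+\ \ge\ \tfrac12m. \tag{5}
$$
Expanding $\mathcal H$ and using the equation for $v_\infty$ gives
$$
\mathcal H(u,v)-\mathcal H(u_\infty,v_\infty)=a+b+\varepsilon\int\Big((u-u_\infty)h+u_\infty\big(h-\phi'(v_\infty)w\big)\Big).
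$$
By (4), (5) and $|h-\phi'(v_\infty)w|\le Cw^2$, the last integral is at most $C(a+b)$ in absolute value. Thus
$$
a+b\le2\big(\mathcal H(u,v)-\mathcal H(u_\infty,v_\infty)\big). \tag{6}
$$
In particular, $(u_\infty,v_\infty)$ minimizes $\mathcal H$.

Say that $u$ *has slope* $\xi$ if $\xi\in L^2(u\,dx)$ and $\nabla(u^2/2)+u\nabla V=u\xi$ in distributions. In that case, apply (F2) with $\eta=\xi-\nabla V$, and add the inequality
$$V(T(x))\ge V(x)+\nabla V(x)\cdot(T(x)-x)+\tfrac\lambda2|T(x)-x|^2$$
integrated against $u$. For every $\rho\in\mathcal P_2\cap L^2$ this gives
$$
a(\rho)\ge a(u)+\int u\,\xi\cdot(T-x)+\tfrac\lambda2d_W(u,\rho)^2. \tag{7}
$$
As $u_\infty$ has slope $0$, we get $a(\rho)\ge\frac\lambda2d_W(\rho,u_\infty)^2$. Together with (5), this shows
$$
N(u,v)^2\le C(a+b)\qquad\text{on }X. \tag{8}
$$

**Lemma 2.** *Let $(u,v)\in X$. If $u$ has slope $\xi$, then $I=\int u|\xi|^2$ satisfies*
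$$
2\lambda a\le I,\qquad m+m^{3/2}\le CI. \tag{9}
$$
*If $v\in H^2$, then $J=\|Aw\|_2^2$ satisfies*
$$
2\kappa b\le J,\qquad\int u|\nabla h|^2\le C(1+m^{1/3})J,\qquad\|g\|_2^2\le C(m+J). \tag{10}
$$

*Proof.* Take $\rho=u_\infty$ in (7) and write $d=d_W(u,u_\infty)$. Then
$$a\le d\sqrt I-\tfrac\lambda2d^2\le \frac I{2\lambda}.$$
By (5), $m\le CI$. This proves (9) when $I\le1$.

Now let $I\ge1$. Since $\nabla^2V\le C$ and $\inf V=-\max u_\infty\ge-C$, Taylor's formula gives
$$|\nabla V|^2\le C(V-\inf V)\le C(1+V_+).$$
So $\int u|\nabla V|^2\le C(1+a)\le CI$ by (5). We apply the Sobolev inequality $\|f\|_{3/2}\le C\|\nabla f\|_1$ to $f=u^2$, and then Cauchy–Schwarz with $\int u=1$:
$$
\|u\|_3^2\le C\int u|\xi-\nabla V|\le C\sqrt I .
$$
By interpolation, $\|u\|_2^2\le\|u\|_1^{1/2}\|u\|_3^{3/2}\le CI^{3/8}$. Hence $m\le CI^{3/8}$ and $m^{3/2}\le CI^{9/16}\le CI$. This proves (9).

For (10), we have $\kappa\|w\|_2^2\le2b=\int w\,Aw\le\|w\|_2\sqrt J$, so $2\kappa b\le J$. By (F1), $\|w\|_{H^2}^2\le CJ$, and the bound on $g$ follows from (4). Finally, Hölder's inequality, (4) and the embedding $H^1\subset L^6$ give
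$$
\int u|\nabla h|^2\le\|u\|_{3/2}\|\nabla h\|_6^2\le C\|u\|_1^{1/3}\|u\|_2^{2/3}\|w\|_{H^2}^2\le C(1+m^{1/3})J. \qquad∎
$$

## 4. One step of the scheme

We derive the Euler–Lagrange equations by the usual variations [5].

**Lemma 3.** *Suppose that one step of (2) leads from $(\tilde u,\tilde v)\in X$ to $(u,v)$. Let $T$ be the optimal map from $u$ to $\tilde u$. Then $v\in H^2$, $u$ has a slope $\xi$, and*
$$
T-x=\tau(\xi+\varepsilon\nabla h)\quad u\text{-a.e.},\qquad\tilde v-v=\tau(Aw+\varepsilon g). \tag{11}
$$

*Proof.* Extend $\phi$ by $\phi(r)=\phi'(0)r$ for $r<0$. The extension is $C^1$, Lipschitz and nonincreasing. Since also $\tilde v\ge0$, replacing a second component $z\in H^1$ by $|z|$ does not increase the functional in (2). So, with $u$ fixed, $v$ minimizes over all of $H^1$. Therefore
$$\frac{\tilde v-v}{\tau}=Av+\varepsilon u\phi'(v)=Aw+\varepsilon g .$$
In particular $Av\in L^2$, so $v\in H^2$.

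Next let $\zeta\in C_c^\infty(\mathbb R^3;\mathbb R^3)$. For small $|s|$, let $u_s$ be the push-forward of $u$ under $x\mapsto x+s\zeta(x)$. Then $d_W(u_s,\tilde u)^2\le\int u|x+s\zeta-T|^2$, with equality at $s=0$. Since $W+\varepsilon\phi(v)=V+\varepsilon h+c$, comparing $(u,v)$ with $(u_s,v)$ in (2) shows that
$$
s\mapsto\int\left(\frac{u\,|x+s\zeta-T|^2}{2\tau}+\frac{u^2}{2\det(\mathrm{Id}+s\nabla\zeta)}+u\,(V+\varepsilon h)(x+s\zeta)\right)dx
$$
has a minimum at $s=0$. This function is differentiable there. For the term containing $h$, note that $u\in L^2$ and $h\in H^1$, so the difference quotients of $h(x+s\zeta)$ converge in $L^2$ to $\nabla h\cdot\zeta$. Setting the derivative equal to zero gives
$$
\int\Big(-\tfrac12u^2\operatorname{div}\zeta+u\nabla V\cdot\zeta\Big)=\int u\,\xi\cdot\zeta,\qquad\text{where }\xi:=\frac{T-x}\tau-\varepsilon\nabla h .
$$
By (10), $\xi\in L^2(u\,dx)$, so $u$ has slope $\xi$. ∎

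Now define the Lyapunov functional on $X$:
$$
B(u,v)=\max\big\{s\ge0:\ s\le a(u)+(1+s^{1/3})\,b(v)\big\}.
$$
The set is compact and contains $a+b$. By continuity, equality holds at its maximum, so $B=a+(1+B^{1/3})b$. Young's inequality $B^{1/3}b\le\frac13B+\frac23b^{3/2}$ then yields
$$
a+b\le B\le\tfrac32(a+b)+b^{3/2}. \tag{12}
$$

**Proposition 4.** *There is $L>0$, depending only on $\kappa,W,\phi$, such that the following holds with $\Lambda=\min(\kappa,\lambda_0)-L\varepsilon>0$. Let $\tau>0$, and let $(u,v),(\tilde u,\tilde v)\in X$ satisfy the conclusion of Lemma 3. Then*
$$(1+2\Lambda\tau)\,B(u,v)\le B(\tilde u,\tilde v).$$

*Proof.* Tildes mark quantities evaluated at $(\tilde u,\tilde v)$. Insert (11) into (7) with $\rho=\tilde u$, and into the convexity inequality $\tilde b\ge b+\int(\tilde v-v)Aw$:
$$
\begin{aligned}
\tilde a&\ge a+\tau\int u\,\xi\cdot(\xi+\varepsilon\nabla h)\ \ge\ a+\tau(1-\varepsilon)I-\tau\varepsilon\int u|\nabla h|^2,\\
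\tilde b&\ge b+\tau\int Aw\,(Aw+\varepsilon g)\ \ge\ b+\tau(1-\varepsilon)J-\tau\varepsilon\|g\|_2^2 .
\end{aligned} \tag{13}
$$
Put $K=1+B^{1/3}$ and $D=I+KJ$. Then $B=a+Kb$, so the first inequalities in (9) and (10) give
$$D\ge2\min(\kappa,\lambda)\,B. \tag{14}$$

Both error terms are controlled by $D$. First, $m\le2a\le2B$, so (10) gives
$$\int u|\nabla h|^2\le CKJ\le CD .$$
Second, Young's inequality, (9) and (14) give
$$Km=m+B^{1/3}m\le m+m^{3/2}+B\le CD .$$
By (10), it follows that $K\|g\|_2^2\le C(Km+KJ)\le CD$.

Add $K$ times the second line of (13) to the first, and use (14). For a suitable $L$,
$$
\tilde a+(1+B^{1/3})\,\tilde b\ \ge\ B+\tau(1-C\varepsilon)D\ \ge\ (1+2\Lambda\tau)B. \tag{15}
$$
In particular, $s=B$ belongs to the set that defines $\tilde B$, so $B\le\tilde B$. The left side of (15) is therefore at most $\tilde a+(1+\tilde B^{1/3})\tilde b=\tilde B$. ∎

## 5. Proof of the theorem

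**Convergence.** By Lemma 3, Proposition 4 applies at every step of the scheme. Combining it with (8), (12) and (6), we obtain
$$
N(u^n_\tau,v^n_\tau)^2\le C\,B(u^n_\tau,v^n_\tau)\le \frac{C\,B(u_0,v_0)}{(1+2\Lambda\tau)^{n}}\le \frac{C\,(E_0+E_0^{3/2})}{(1+2\Lambda\tau)^{n}} .
$$
This is the discrete estimate.

Take $n=\lceil t/\tau\rceil$ and let $\tau\to0$ along the given sequence, so that $(1+2\Lambda\tau)^{-n}\to e^{-2\Lambda t}$. The iterates are bounded in $L^2\times H^1$, so they converge weakly in that space to $(u(t),v(t))$. Norms are weakly lower semicontinuous, and $d_W$ is narrowly lower semicontinuous. This proves (ii).

**Uniqueness.** Lemma 1 and (6) give all of (i) except uniqueness. Let $(u,v)\in X$ be any stationary solution, and put
$$P=W+\varepsilon\phi(v),\qquad j=\nabla(u^2/2)+u\nabla P .$$
Stationarity means $\operatorname{div}j=0$ and $Aw+\varepsilon g=0$. We show that $j=0$ and then apply Proposition 4.

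The second equation gives $v\in H^2\subset L^\infty$. Hence $\nabla P\in L^6_{\rm loc}$, and $P(x)\to\infty$ as $|x|\to\infty$. Since $u\nabla P\in L^{3/2}_{\rm loc}$, (F3) gives $u^2\in W^{1,3/2}_{\rm loc}\subset L^3_{\rm loc}$. Then $u\nabla P\in L^3_{\rm loc}$, and (F3) again gives $u^2\in H^1_{\rm loc}$. Thus $j\in L^2_{\rm loc}$, and $j=0$ a.e. on $\{u=0\}$.

For $\delta>0$, the function $\mu=\sqrt{\max(u^2,\delta^2)}+P$ lies in $H^1_{\rm loc}$. Its gradient equals $j/u$ on $\{u>\delta\}$ and $\nabla P$ elsewhere. For $k\in\mathbb R$, test $\operatorname{div}j=0$ with the compactly supported $H^1$ function $(k-\mu)_+$:
$$
\int_{\{u>\delta,\ u+P<k\}}\frac{|j|^2}u=-\int_{\{u\le\delta,\ \delta+P<k\}}j\cdot\nabla P\le\int_{\{0<u\le\delta,\ P<k\}}|j|\,|\nabla P| .
$$
As $\delta\downarrow0$, the left side increases, while the right side tends to $0$ by dominated convergence. Since $k$ is arbitrary, $j=0$.

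So $u$ has slope $\xi=-\varepsilon\nabla h$, which lies in $L^2(u\,dx)$ by (10). Hence (11) holds with $(\tilde u,\tilde v)=(u,v)$, $T(x)=x$ and $\tau=1$. Proposition 4 gives $(1+2\Lambda)B(u,v)\le B(u,v)$, so $B(u,v)=0$. By (8) and (12), $(u,v)=(u_\infty,v_\infty)$. ∎
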